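\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\out}{\partial^{+}}
\newcommand{\eps}{\varepsilon}

\title{A parallel approximation scheme for\\the directed Held--Karp relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $\NC$ approximation scheme for the Held--Karp
relaxation of the asymmetric traveling salesman problem. Given a strongly
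connected digraph with nonnegative costs in binary, and $0<\eps\le1$, the
algorithm returns an exactly feasible fractional solution of cost at most
$1+\eps$ times the optimum. On inputs of length $N$ it has depth
$\eps^{-2}\log^{O(1)}(N/\eps)$ and polynomial work. The algorithm is a
reduction to $O(\eps^{-2}\log^4(n/\eps))$ rounds of queries asking whether a
bipartite graph has a perfect matching, where $n$ is the number of vertices.

The main ingredient is a parallel solver for covering programs whose
variables must form a directed circulation. Each round solves one flow
problem with a separable logarithmic objective. The rounds are combined by
multiplicative weights applied to the logarithms of the covered amounts.
The resulting width is logarithmic, and the error made by separating the
objective telescopes over time. The arithmetic--geometric mean inequality
then turns the logarithmic guarantee into a feasible solution. The scheme
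solves the relaxation; it does not construct a tour.
\end{abstract}

\section{Introduction}
The Held--Karp relaxation \cite{HK} is the standard lower bound for the
traveling salesman problem. In an undirected graph it can be written as a
covering program: every cut must carry enough weight. Positive programs
have fast parallel approximation algorithms \cite{LN,Young}, and Koh,
Weinstein, and Yingchareonthawornchai approximate the undirected bound in
polylogarithmic depth and nearly linear work \cite{KWY}. The directed
relaxation also requires inflow to equal outflow at every vertex. These
equations have coefficients of both signs, so positive solvers do not apply
to them. A small relative error in each equation is not harmless either,
because such errors can compound along a long directed path. To our
knowledge, no approximation scheme of polylogarithmic depth has been
published for the directed relaxation, even with randomness.

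We construct a deterministic one. Conservation is enforced exactly by a flow
subroutine, and only the cuts are treated approximately. The difficulty is
to call the subroutine just polylogarithmically many times. A good
circulation for a weighted average of the cuts may cover one cut
polynomially more than another, and the usual multiplicative-weights
analysis pays for this ratio. The main idea is to average the logarithms of
the cut values, for which a polynomial ratio is only a logarithmic range.

\subsection{The approximation scheme}
Throughout, $G=(V,E)$ is a strongly connected digraph without loops or
parallel arcs, with $n\ge2$ vertices and $m$ arcs. A \emph{circulation} is a
vector $x\in\mathbb R_{\ge0}^E$ with equal inflow and outflow at each vertex.
Write $\out S$ for the set of arcs leaving $S$, and $x(F)=\sum_{e\in F}x_e$.
For costs $c\in\mathbb Z_{\ge0}^E$, the directed Held--Karp relaxation is
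\begin{equation}\label{eq:hk}
\HK(c)=\min\{c\cdot x:\ x\text{ is a circulation},\
x(\out S)\ge1\text{ for }\varnothing\ne S\subsetneq V\}.
\end{equation}
This is the form of the relaxation used in \cite{STV,TV}. Its integer
solutions are the arc multiplicities of closed walks that visit every vertex.

Depth and work refer to uniform Boolean circuits. A \emph{matching query}
asks whether an explicitly given bipartite graph has a perfect matching. A
\emph{round} is a batch of such queries, none of which depends on the answer
to another in the same batch.

\begin{theorem}[Parallel Held--Karp scheme]\label{thm:main}
Given $G$, costs $c$ in binary, and a rational $0<\eps\le1$, with total input
length $N$, a deterministic algorithm computes a rational feasible solution
$x$ of \eqref{eq:hk} such that
\[
c\cdot x\le(1+\eps)\HK(c).
\]
It makes $O(\eps^{-2}\log^4(2n/\eps))$ rounds of matching queries. Including
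the computation of their answers, it has depth
$\eps^{-2}\log^{O(1)}(N/\eps)$ and work $(N/\eps)^{O(1)}$.
\end{theorem}

Thus the problem is in $\NC$ whenever $1/\eps$ is polylogarithmic in $N$.
All conservation equations and all cut inequalities hold exactly in the
output. Only the cost is approximate.

Besides standard parallel arithmetic and graph searching, the algorithm uses
two published subroutines.
\begin{itemize}
\item[(M)] Deciding whether a bipartite graph has a perfect matching is in
$\NC$. This is the theorem of Chatterjee, Ghosh, Gurjar, Raj, and Thierauf
\cite{CGGRT}; see also \cite{KS}.
\item[(C)] For each fixed $\alpha\ge1$, all cuts of weight at most $\alpha$
times the minimum, in a connected undirected graph with polynomially bounded
positive integer weights, can be listed in $\NC$. In particular there are
polynomially many such cuts. The algorithm is due to Karger and Motwani
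\cite{KM}.
\end{itemize}
We need only the unweighted decision problem in (M).

\subsection{From exact flows to approximate cuts}
The proof has three parts: a flow subroutine, an iteration that handles an
explicit list of covering constraints, and a way to keep that list short.

\paragraph{A circulation adapted to a weighting.}
Let $u$ be a probability distribution on the arcs. A circulation $y$
maximizing $\sum_e u_e\ln y_e-c\cdot y$ has cost one and satisfies
\begin{equation}\label{eq:ideal}
\sum_e u_e\frac{z_e}{y_e}\le c\cdot z
\qquad\text{for every circulation }z.
\end{equation}
The objective is separable over the arcs, so its discretization is a
minimum-cost circulation problem. Section~\ref{sec:balanced} obtains an
integer version of \eqref{eq:ideal} from one round of matching queries.

\paragraph{Separation without accumulated loss.}
We would like to maximize a weighted sum of terms $\log y(F)$, one for each
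cut $F$. Such a sum is not separable. We therefore distribute the weight of
$F$ among its arcs in proportion to the current circulation, and apply
\eqref{eq:ideal}. In a single step this may be a poor substitute. The loss
for $F$, however, is the change in one number: the average of $\log y_e$ over
$e\in F$, taken with respect to an optimal solution. This number stays in an
interval of logarithmic length. We add it to the exponent in the
multiplicative-weights potential, where its changes cancel. It occurs only
in the proof, and the algorithm never needs to know it.

\paragraph{Only the smallest cuts are listed.}
In a circulation, the directed value of a cut is half its undirected value.
Consequently (C) lists every cut whose value is less than twice the current
minimum. Adding a circulation that covers these cuts doubles the guaranteed
minimum. It cannot damage an unlisted cut, since all flows are nonnegative.
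After logarithmically many doublings, the cost of the starting circulation
is negligible.

\subsection{Covering programs and further consequences}
The iteration does not depend on the constraints being cuts.

\begin{theorem}[Covering by circulations]\label{thm:cover}
Let $c\in\{1,\ldots,C\}^E$, and let $a_1,\ldots,a_r\in\{0,\ldots,C\}^E$ be
nonzero rows. Put
\[
\Lambda=\min\{c\cdot x:\ x\text{ is a circulation},\
a_i\cdot x\ge1\text{ for }1\le i\le r\}.
\]
For $0<\eps\le1$, a deterministic algorithm computes a rational feasible
solution of cost at most $(1+\eps)\Lambda$ in
\[
O\bigl(\eps^{-2}\log^2(mC/\eps)\log(2r)\bigr)
\]
rounds of matching queries. Each round, including its preparation, has depth
polylogarithmic and work polynomial in $mrC/\eps$.
\end{theorem}

An ordinary covering program with polynomially bounded data is the special
case in which $G$ consists of two-cycles sharing one vertex. In general the
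theorem solves a covering program with one variable for each directed cycle
of $G$, although there may be exponentially many of them.

Let $\OPT$ be the least cost of a closed walk visiting every vertex. Traub
and Vygen proved that $\HK(c)\le\OPT\le22\,\HK(c)$ \cite{TV}, improving the
first constant bound of Svensson, Tarnawski, and V\'egh \cite{STV}. Apply
Theorem~\ref{thm:main} with accuracy $\eps/22$ and return $22\,c\cdot x$.
This gives the following estimate.

\begin{corollary}[Tour cost]\label{cor:value}
For every fixed $\eps>0$, a number between $\OPT$ and $(22+\eps)\OPT$ can be
computed in $\NC$.
\end{corollary}

Any better bound on the integrality ratio can replace $22$ without a change
to the algorithm.

\subsection{Relation to previous work}
Luby and Nisan \cite{LN} gave the first parallel approximation scheme for
positive linear programs, and Young \cite{Young} treated mixed packing and
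covering. Their programs have explicit nonnegative matrices. The framework
of Plotkin, Shmoys, and Tardos \cite{PST} permits an additional convex
domain, such as a flow polytope, but its iteration count depends on a width
parameter. Chekuri and Quanrud approximate the undirected Held--Karp bound
in nearly linear sequential time \cite{CQ}. The parallel result \cite{KWY}
is the closest to ours in its statement. Both are restricted to symmetric
costs, and both use far less work than our scheme. Processing near-minimum
cuts in phases is a feature of these algorithms that we retain.

For asymmetric costs, the repeated cycle covers of Frieze, Galbiati, and
Maffioli give a logarithmic approximation \cite{FGM}. With polynomially
bounded costs they can be found in $\RNC$ by \cite{MVV}. That algorithm
returns a tour but does not solve the relaxation. Chen, Graur, and Sidford
use convex single-commodity flows to handle the capacity constraints of
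directed multicommodity flow \cite{CGS}. Their aim is almost-linear
sequential time, and their side constraints are packing constraints.

Splitting a logarithmic objective in proportion to the current iterate comes
from Cover's algorithm for log-optimal portfolios \cite{Cover} and the
alternating minimization of Csisz\'ar and Tusn\'ady \cite{CT}. Their
convergence proofs contain a telescoping inequality of the kind in
Lemma~\ref{lem:telescope}, for fixed weights. Proportional response in
markets has a related analysis \cite{BDX}. The exponential potential is the
usual one for multiplicative weights \cite{AHK}. Our contribution is to
combine these methods on a logarithmic scale, with the weights changing at
every step, so that all constraints are satisfied after polylogarithmically
many exact flow computations. The reductions from convex costs to unit arcs
\cite[Chapter~14]{AMO} and from weighted to unweighted matching \cite{KLST}
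are known; we include their short proofs.

Section~\ref{sec:balanced} constructs the flow subroutine,
Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}, and
Section~\ref{sec:cuts} proves Theorem~\ref{thm:main}. Logarithms written
$\log$ have base two.

\section{A balanced circulation for every weighting}\label{sec:balanced}
In this section and the next, $c\in\{1,\ldots,C\}^E$. Fix an integer
$K\ge10$, and put
\begin{equation}\label{eq:parameters}
\delta=1/K,\qquad B=5KmnC.
\end{equation}
We use repeatedly that a circulation is a nonnegative combination of simple
directed cycles, with integer coefficients if the circulation is integral.

\begin{theorem}[Balanced circulation]\label{thm:balanced}
Given a rational probability vector $u\in\mathbb R_{\ge0}^E$, one round of
matching queries suffices to compute an integer circulation $y$ with
$y_e\ge1$ for every arc, such that
\begin{equation}\label{eq:balanced}
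c\cdot y\le(1+\delta)B,\qquad
\sum_e u_e\frac{z_e}{y_e}\le(1+2\delta)\frac{c\cdot z}{B}
\quad\text{for every circulation }z.
\end{equation}
The depth is polylogarithmic, and the work polynomial, in $B$ and the bit
length of $u$.
\end{theorem}

Some coordinates of $u$ may be zero. The second inequality concerns all
circulations at once, and in particular the unknown optimum to which it will
be applied.

\subsection{Discrete marginal costs}
For $1\le j\le B+1$, give the $j$th unit of flow on $e$ the cost
\[
\gamma_e(j)=Kc_e-\left\lfloor\frac{KBu_e}{j}\right\rfloor+\frac{j}{B+1}.
\]
These costs increase strictly with $j$, and
\begin{equation}\label{eq:marginal}
Kc_e-\frac{KBu_e}{j}\ \le\ \gamma_e(j)\ \le\ Kc_e-\frac{KBu_e}{j}+2.
\end{equation}
Call $f$ a \emph{minimizer} if it minimizes
$\Gamma(f)=\sum_e\sum_{j=1}^{f_e}\gamma_e(j)$ among integer circulations
with $0\le f_e\le B+1$.

\begin{lemma}[Optimality inequalities]\label{lem:optimal}
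Every minimizer $f$ satisfies $c\cdot f\le B$ and
\[
\sum_e u_e\frac{z_e}{f_e+1}\le(1+2\delta)\frac{c\cdot z}{B}
\]
for every circulation $z$. Any two minimizers differ by at most one on each
arc.
\end{lemma}
\begin{proof}
Let $Z$ be a directed cycle in the support of $f$. Removing one unit along
$Z$ cannot decrease $\Gamma$, so $\sum_{e\in Z}\gamma_e(f_e)\le0$. By
\eqref{eq:marginal}, $c(Z)\le\sum_{e\in Z}Bu_e/f_e$. Sum over a
decomposition of $f$ into cycles. The arc $e$ occurs $f_e$ times, and hence
$c\cdot f\le B\sum_eu_e=B$.

In particular $f_e\le B$ for all $e$, so one unit may be added along any
directed cycle $Z$. Therefore $\sum_{e\in Z}\gamma_e(f_e+1)\ge0$. Since
$|Z|\le c(Z)$, the upper bound in \eqref{eq:marginal} gives
\[
\sum_{e\in Z}\frac{KBu_e}{f_e+1}\le Kc(Z)+2|Z|\le(K+2)c(Z).
\]
Decomposing $z$ into cycles proves the second inequality.

Suppose minimizers $f,f'$ satisfy $f_e\ge f'_e+2$. Reverse the arcs on which
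$f-f'$ is negative. Then $|f-f'|$ is a circulation, so it contains a directed
cycle through $e$. Let $\sigma\in\{0,\pm1\}^E$ be that cycle, signed
according to $f-f'$. Both $f-\sigma$ and $f'+\sigma$ are integer circulations
within the bounds, and
\begin{align*}
&\Gamma(f-\sigma)+\Gamma(f'+\sigma)-\Gamma(f)-\Gamma(f')\\
&\qquad=\sum_{\sigma_a=1}\bigl(\gamma_a(f'_a+1)-\gamma_a(f_a)\bigr)
+\sum_{\sigma_a=-1}\bigl(\gamma_a(f_a+1)-\gamma_a(f'_a)\bigr).
\end{align*}
No term is positive, and the term for $a=e$ is negative. This contradicts
minimality.
\end{proof}

\subsection{Optimal values from unweighted queries}
A set of arcs is \emph{Eulerian} if its incidence vector is a circulation.

\begin{lemma}[Computing the minimum]\label{lem:value}
Consider a loopless directed multigraph with $M\ge1$ arcs, having integer
costs of absolute value at most $W\ge1$. The minimum cost of an Eulerian set
can be computed with one round of matching queries, in depth polylogarithmic
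and work polynomial in $2MW$.
\end{lemma}
\begin{proof}
Form a bipartite graph with a left and a right copy of every arc. Join the
two copies of $a$ at cost zero. Join the left copy of $a$ to the right copy
of $b$, at the cost of $a$, whenever the head of $a$ is the tail of $b$. A
perfect matching is a permutation of the arcs. The arcs that it moves form
closed trails, and their total cost is the cost of the matching. Conversely,
an Eulerian set gives such a permutation by pairing its incoming and outgoing
arcs at each vertex.

Give an edge of cost $g$ the positive weight $\omega=2MW-g$. A perfect
matching exists and has weight at least $M(2M-1)W$. Every other matching has
weight at most $(M-1)(2M+1)W$, which is smaller. It therefore suffices to
find the maximum weight $\mu$ of a matching.

Following \cite{KLST}, replace each vertex $v$ by copies
$v^1,\ldots,v^{(2M+1)W}$, and replace an edge $vw$ of weight $\omega$ by the
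edges $v^iw^{\omega+1-i}$ for $1\le i\le\omega$. A matching of weight $\mu$
unfolds to a matching with $\mu$ edges. By Egerv\'ary's theorem there are
nonnegative integers $\pi_v$ of sum $\mu$ with $\pi_v+\pi_w\ge\omega(vw)$ on
every edge. The copies $v^i$ with $i\le\pi_v$ meet every unfolded edge. Thus
the matching number of the unfolded graph is exactly $\mu$.

Let this graph have $M'$ vertices on each side. Add $M'-s$ vertices to each
side, adjacent to all original vertices on the opposite side. The result has
a perfect matching precisely when $\mu\ge s$. Ask this for all $s\le M'$
simultaneously.
\end{proof}

\subsection{Recovering an actual circulation}
\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Replace $e$ by $B+1$ parallel arcs, with integer costs $(B+1)\gamma_e(j)$.
Since these costs increase with $j$, a cheapest Eulerian set uses an initial
segment of the copies of each arc. Lemma~\ref{lem:value} therefore computes
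$\min\Gamma$. In the same round, for every $e$ and $0\le t\le B$, it computes
the minimum subject to $f_e\le t$, by retaining only the first $t$ copies of
$e$. Comparing these values determines
\[
h_e=\min\{f_e:\ f\text{ is a minimizer}\}.
\]

Fix any minimizer $f$, for the analysis only. Lemma~\ref{lem:optimal} shows
that $\widehat y_e=h_e+2$ satisfies
\[
f_e+1\le\widehat y_e\le f_e+2.
\]
Let $\Delta_v$ be the inflow minus the outflow of $\widehat y$ at $v$. As $f$
is a circulation, $\sum_v|\Delta_v|\le4m$. Choose a root, and shortest paths
from each vertex to the root and back. If $\Delta_v>0$, add $\Delta_v$ units
along the path from $v$ to the root. If $\Delta_v<0$, add $|\Delta_v|$ units
along the path from the root to $v$. Since $\sum_v\Delta_v=0$, the resulting
vector $y$ is an integer circulation. Moreover,
\[
c\cdot y\le c\cdot f+2mC+4mnC\le B+5mnC=(1+\delta)B.
\]
The second inequality in \eqref{eq:balanced} follows from $y_e\ge f_e+1$ and
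Lemma~\ref{lem:optimal}. The marginal costs require only rational arithmetic,
and the paths are found in $\NC$.
\end{proof}

\section{From balanced circulations to a covering solution}\label{sec:cover}
Let the data be those of Theorem~\ref{thm:cover}. Take
$K=\lceil10/\eps\rceil$, define $\delta$ and $B$ by \eqref{eq:parameters},
and put
\[
L=\lceil\log(2BC)\rceil,\qquad k=12KL^2,\qquad
T=K\bigl(L+2k\lceil\log r\rceil\bigr).
\]

\subsection{The iteration}
Let $y^0$ be the output of Theorem~\ref{thm:balanced} for the uniform
distribution. For $t=0,\ldots,T-1$, compute
\begin{equation}\label{eq:iteration}
\begin{gathered}
d_t(i)=\Bigl\lfloor\log\prod_{s<t}(a_i\cdot y^s)\Bigr\rfloor,\qquad
w^t_i=\frac{(1+1/k)^{-d_t(i)}}{\sum_{j=1}^r(1+1/k)^{-d_t(j)}},\\
u^t_e=\sum_{i=1}^r w^t_i\,\frac{a_{ie}\,y^t_e}{a_i\cdot y^t}.
\end{gathered}
\end{equation}
Both $w^t$ and $u^t$ are rational probability vectors. Let $y^{t+1}$ be the
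output of Theorem~\ref{thm:balanced} for $u^t$. Finally, return
\begin{equation}\label{eq:output}
x=\frac{Y}{\min_i\,a_i\cdot Y},\qquad\text{where }Y=\sum_{t=0}^{T-1}y^t.
\end{equation}
Every iterate is at least one on each arc and has cost at most $2B$. Hence
\begin{equation}\label{eq:range}
0\le\log y^t_e\le L,\qquad 0\le\log(a_i\cdot y^t)\le L.
\end{equation}
In particular all denominators are positive, and $x$ is feasible. It remains
to bound its cost.

\subsection{A telescoping inequality}
Fix an optimal solution $z$, so that $c\cdot z=\Lambda>0$ and
$a_i\cdot z\ge1$. Define
\[
\theta_{ie}=\frac{a_{ie}z_e}{a_i\cdot z},\qquad
\varphi_t(i)=\sum_e\theta_{ie}\log y^t_e,\qquad
\lambda=\log\frac{B}{(1+2\delta)\Lambda}.
\]
For each $i$, the numbers $\theta_{ie}$ form a probability distribution that
does not depend on $t$. By \eqref{eq:range}, $0\le\varphi_t(i)\le L$. The
\emph{corrected gain} of row $i$ is
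\[
g_t(i)=\log(a_i\cdot y^t)+\varphi_{t+1}(i)-\varphi_t(i),
\qquad\text{so that } |g_t(i)|\le2L.
\]

\begin{lemma}[Average corrected gain]\label{lem:telescope}
For $0\le t<T$, we have $\sum_iw^t_ig_t(i)\ge\lambda$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:balanced} to $u^t$, $y^{t+1}$, and $z$. Substituting
\eqref{eq:iteration} and using $a_i\cdot z\ge1$ gives
\[
2^{-\lambda}\ \ge\ \sum_eu^t_e\frac{z_e}{y^{t+1}_e}
=\sum_{i,e}w^t_i\theta_{ie}\,
\frac{a_i\cdot z}{a_i\cdot y^t}\,\frac{y^t_e}{y^{t+1}_e}
\ \ge\ \sum_{i,e}w^t_i\theta_{ie}\,
\frac{y^t_e}{(a_i\cdot y^t)\,y^{t+1}_e}.
\]
The products $w^t_i\theta_{ie}$ sum to one. Concavity of the logarithm yields
\[
-\lambda\ \ge\ \sum_{i,e}w^t_i\theta_{ie}
\bigl(\log y^t_e-\log(a_i\cdot y^t)-\log y^{t+1}_e\bigr)
=-\sum_iw^t_ig_t(i).\qedhere
\]
\end{proof}

\subsection{From the average to every row}
The algorithm cannot observe the corrected gains. However, their partial
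sums differ from the observed sums by at most $O(L)$, uniformly in time. This
is enough for the multiplicative-weights argument.

\begin{lemma}[Geometric coverage]\label{lem:geometric}
Every row $i$ satisfies
\[
\frac1T\sum_{t=0}^{T-1}\log(a_i\cdot y^t)\ge\lambda-2\delta.
\]
\end{lemma}
\begin{proof}
Put $\eta=\ln(1+1/k)$. Then $1/(2k)\le\eta\le1/k$, so $2\eta L\le1$ and
$12\eta L^2\le\delta$. Define
\[
H_t(i)=\sum_{s<t}\log(a_i\cdot y^s)+\varphi_t(i),\qquad
\Psi_t=\sum_i\exp(-\eta H_t(i)),\qquad
p^t_i=\frac{\exp(-\eta H_t(i))}{\Psi_t}.
\]
We have $H_{t+1}(i)-H_t(i)=g_t(i)$ and
\[
0\le H_t(i)-d_t(i)\le L+1\le2L.
\]
The weight $w^t_i$ is proportional to $\exp(-\eta d_t(i))$. Consequently
$p^t_i/w^t_i$ lies between $\exp(-2\eta L)$ and $\exp(2\eta L)$, and
$|p^t_i-w^t_i|\le4\eta Lw^t_i$. Lemma~\ref{lem:telescope} and $|g_t(i)|\le2L$
now give
\[
\sum_ip^t_ig_t(i)\ge\lambda-8\eta L^2.
\]

Using $\exp(-s)\le1-s+s^2$ for $|s|\le1$, we obtain
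\[
\frac{\Psi_{t+1}}{\Psi_t}=\sum_ip^t_i\exp(-\eta g_t(i))
\le1-\eta(\lambda-8\eta L^2)+4\eta^2L^2
\le\exp(-\eta(\lambda-\delta)).
\]
Also $\Psi_0\le r$, because $H_0(i)\ge0$. A single summand of $\Psi_T$ is at
most $\Psi_T$, so
\[
H_T(i)\ge T(\lambda-\delta)-\frac{\ln r}{\eta}
\ge T(\lambda-\delta)-2k\lceil\log r\rceil.
\]
Subtract $\varphi_T(i)\le L$, and use $L+2k\lceil\log r\rceil=\delta T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:geometric} and the arithmetic--geometric mean inequality,
\[
a_i\cdot Y\ \ge\ T\prod_{t<T}(a_i\cdot y^t)^{1/T}
\ \ge\ \frac{2^{-2\delta}\,TB}{(1+2\delta)\Lambda}
\]
for every $i$. On the other hand, $c\cdot Y\le(1+\delta)TB$. The vector in
\eqref{eq:output} therefore has cost at most
\[
(1+\delta)(1+2\delta)2^{2\delta}\Lambda
\le\exp(5\delta)\Lambda\le\exp(\eps/2)\Lambda\le(1+\eps)\Lambda.
\]

There are $T+1=O(K^2L^2\log(2r))$ rounds, and $L=O(\log(mC/\eps))$. The
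product in \eqref{eq:iteration} is an integer with at most $TL+1$ bits, and
$d_t(i)$ is its bit length minus one. Clearing powers of $k$ and $k+1$
expresses $w^t$ with integers of $O(TL\log k+\log r)$ bits. The entries of
$u^t$ need $O(rL)$ further bits. Iterated addition, iterated multiplication,
and division of integers are in $\NC$. Thus each round has the asserted
resources. Bit lengths do not compound from round to round, since each new
iterate is an integer vector bounded by $2B$.
\end{proof}

\begin{remark}[The direction of the constraints matters]
A lower bound on a geometric mean is also a lower bound on the arithmetic
mean. There is no corresponding implication for upper bounds. A sequence of
$\ell$ loads, one equal to $2^\ell$ and the others equal to one, has
geometric mean two and arithmetic mean at least $2^\ell/\ell$. The argument
therefore does not handle packing rows.
\end{remark}

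\section{Cuts and construction costs}\label{sec:cuts}
We return to \eqref{eq:hk}, with arbitrary nonnegative integer costs. Put
$D=\lceil5/\eps\rceil$ and $\xi=1/D$.

For a strongly connected spanning subgraph $G'$, close each of its arcs to a
cycle by a shortest return path in $G'$. Let $q(G')$ be the sum of these
cycles. It is an integer circulation, is at least one on every arc of $G'$,
and has total flow at most $mn$. In particular it is feasible for
\eqref{eq:hk}. It can be computed in $\NC$.

\subsection{Polynomially bounded costs}
\begin{lemma}[Bounded total flow]\label{lem:mass}
The program \eqref{eq:hk} has an optimal solution with $x(E)\le mn$.
\end{lemma}
\begin{proof}
Write an optimal solution as $x=\sum_Z\mu_Z\chi^Z$, a positive combination
of incidence vectors of simple cycles. On its support put
$\tau_e=\min\{1,1/x_e\}$, and set
\[
\mu'_Z=\mu_Z\max_{e\in Z}\tau_e,\qquad x'=\sum_Z\mu'_Z\chi^Z.
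\]
Then $\min\{x_e,1\}\le x'_e\le x_e$ for every arc. The lower bound preserves
all cut constraints, and the upper bound preserves optimality. Finally,
$\sum_Z\mu'_Z\le\sum_e\tau_ex_e\le m$, and every cycle has at most $n$ arcs.
\end{proof}

Let $\beta$ be the least arc cost such that the arcs of cost at most $\beta$
form a strongly connected spanning subgraph $G_\beta$. All candidates for
$\beta$ can be tested in parallel. If $\beta=0$, return $q(G_\beta)$, which
has cost zero. Otherwise some cut is left only by arcs of cost at least
$\beta$, and so $\HK(c)\ge\beta$.

Flow on an arc of cost greater than $n\beta$ can be moved to a path in
$G_\beta$ with the same endpoints. This lowers the cost, preserves
conservation, and does not decrease the flow leaving any set. Delete all such
arcs; the optimum is unchanged. From now on $G$ and $m$ refer to the remaining
graph. Put
\[
Q=Dmn,\qquad c'_e=\lfloor Qc_e/\beta\rfloor+1,\qquad C=Qn+1.
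\]
Then $1\le c'_e\le C$ and $c_e\le(\beta/Q)c'_e\le c_e+\beta/Q$.
Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:rounding}
\frac{\beta}{Q}\HK(c')\le\HK(c)+\frac{\beta mn}{Q}\le(1+\xi)\HK(c).
\end{equation}

\subsection{Doubling the minimum cut}
Let $x^0=q(G)$ and $J=\lceil\log(DmnC)\rceil$. We construct rational
circulations $x^1,\ldots,x^J$ such that
\begin{equation}\label{eq:invariant}
x^j(\out S)\ge2^j\quad(\varnothing\ne S\subsetneq V),\qquad
c'\cdot x^j\le mnC+(2^j-1)(1+\xi)\HK(c').
\end{equation}
Both inequalities hold for $j=0$. Suppose they hold for some $j<J$, and let
\[
\mathcal F_j=\{\out S:\ \varnothing\ne S\subsetneq V,\ x^j(\out S)<2^{j+1}\}.
\]

\begin{lemma}[Listing the deficient cuts]\label{lem:list}
The family $\mathcal F_j$ has size $n^{O(1)}$ and can be listed in $\NC$.
\end{lemma}
\begin{proof}
Give $e$ the positive integer weight $\lceil mx^j_e/2^j\rceil$, and forget
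its direction, adding the weights of opposite arcs. Since $\HK(c')\le mnC$,
the cost bound in \eqref{eq:invariant} makes these weights polynomial in
$n/\eps$. By conservation, the total $x^j$-flow crossing $S$ in both
directions is $2x^j(\out S)$. Every undirected cut thus has weight at least
$2m$. A cut giving a member of $\mathcal F_j$ has weight less than
$4m+m=5m$. Apply (C) with $\alpha=3$, and test both orientations of each
listed cut against the definition of $\mathcal F_j$.
\end{proof}

If $\mathcal F_j$ is empty, put $x^{j+1}=x^j$. Otherwise apply
Theorem~\ref{thm:cover}, with costs $c'$ and accuracy $\xi$, to the incidence
vectors of the sets in $\mathcal F_j$. These rows are nonzero because $G$ is
strongly connected. They are among the constraints of \eqref{eq:hk}, so the
returned circulation $v^j$ satisfies
\[
v^j(F)\ge1\quad(F\in\mathcal F_j),\qquad c'\cdot v^j\le(1+\xi)\HK(c').
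\]
Put $x^{j+1}=x^j+2^jv^j$. A cut in $\mathcal F_j$ gains at least $2^j$, and
every other cut already has value at least $2^{j+1}$. The cost grows by at
most $2^j(1+\xi)\HK(c')$. This establishes \eqref{eq:invariant} for $j+1$.

\subsection{Charging the accuracy and the parallel resources}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Return $x=2^{-J}x^J$, extended by zero on the deleted arcs. It is feasible by
\eqref{eq:invariant}. Since $mnC/2^J\le\xi$ and $\HK(c')\ge1$, we have
$c'\cdot x\le(1+2\xi)\HK(c')$. Together with \eqref{eq:rounding}, this gives
\[
c\cdot x\le\frac{\beta}{Q}\,c'\cdot x
\le(1+2\xi)(1+\xi)\HK(c)\le(1+\eps)\HK(c).
\]

There are $J=O(\log(2n/\eps))$ doubling phases. In each of them $C$ is
polynomial in $n/\eps$ and the number of rows is polynomial in $n$.
Theorem~\ref{thm:cover} uses $O(\eps^{-2}\log^3(2n/\eps))$ rounds per phase,
which gives the stated total. By \eqref{eq:output}, each $v^j$ has a common
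denominator of $O(\log(2n/\eps))$ bits. The vectors $x^j$ consequently have
entries of $O(\log^2(2n/\eps))$ bits. The original binary costs enter only
through the computation of $\beta$, the deletion of arcs, and the computation
of $c'$, all of which are in $\NC$. Every queried graph has size polynomial in
$n/\eps$, so (M) answers each round in polylogarithmic depth and polynomial
work. Multiplying by the number of rounds proves the resource bounds.
\end{proof}

\section{Scope and limits}
Theorem~\ref{thm:main} returns a fractional solution, and
Corollary~\ref{cor:value} returns a number. We do not parallelize the
rounding algorithms of \cite{STV,TV}. The depth is polynomial in $1/\eps$,
so the scheme does not place exact solution of the relaxation in $\NC$. The
work is polynomial with a large exponent, which we have not tried to reduce.

The reduction to matching queries does not itself depend on (M). Answering
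the queries with the randomized algorithm of \cite{MVV} already gives an
$\RNC$ approximation scheme, and (M) removes the randomness. In
Theorem~\ref{thm:cover} the entries are charged in unary. Binary costs are
permitted in Theorem~\ref{thm:main} because of the rounding in
Section~\ref{sec:cuts}.

\section*{AI methodology}
This paper was written by an AI system. The proofs have not been checked by
a proof assistant, and the algorithm has not been implemented.

\end{document}
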